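\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{princ}[theorem]{Principle}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sH}{\mathscr H}
\newcommand{\sM}{\mathscr M}
\newcommand{\eps}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\begin{document}

\title[Gluing the analytic torsion by a finite rank reduction]
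{The gluing formula for the analytic torsion on singular spaces
by a finite rank reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lesch's gluing formulas for the analytic torsion
of a singular Riemannian manifold. The hypotheses are the original ones:
product structure near the cut, heat expansions at the singular ends, and
any flat bundle with any Hermitian metric.

An explicit unipotent map, which acts only in a collar of the cut, turns the
de Rham complex of the manifold into a finite rank perturbation of the direct
sum of the complexes of its two halves. For such perturbations the torsion is
additive. It follows that the error term in the gluing formula depends only on
the collar, and we read it off from an acyclic cylinder. All deformations run
through isomorphic complexes, so no singular limit and no small eigenvalues
occur.
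\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

On a closed manifold the analytic torsion of Ray and Singer \cite{RS} can be
computed combinatorially; this is the Cheeger--M\"uller Theorem
\cite{Che,Mul}. To carry the theorem over to a singular space one would like
to cut off a neighborhood of the singularity and study it separately. Lesch
\cite[Thm.~6.1]{Les} proved the gluing formula which makes this possible.
Let $X=X^-\cup_Y X^+$ be cut along a closed hypersurface $Y$ near which all
structures are product, and let $F$ be a flat bundle. Both halves may be
non-compact. If the heat traces have asymptotic expansions at the singular
ends, then
\begin{equation}\label{eq:intro}
 \log T(X)=\log T(X^-,Y)+\log T(X^+)+\log\tau(\sH_1)
   -\tfrac12\chi(Y;F)\log 2,
\end{equation}
where $\sH_1$ is the long exact cohomology sequence of the decomposition.
Two companion formulas involve the torsion of $Y$. We give a new proof of all
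three; the precise statement is Theorem \ref{t:main}.

The earlier proofs are of two kinds. For compact manifolds, L\"uck \cite{Luc},
Burghelea, Friedlander and Kappeler \cite{BFK99}, and Br\"uning and Ma
\cite{BM} obtain gluing formulas by a comparison with the combinatorial
torsion; \cite{BM} also covers metrics which are not product near $Y$.
The direct proofs let $X$ degenerate into its two halves. Vishik \cite{Vis}
and Lesch \cite{Les} move the transmission condition at $Y$ until it
decouples, a method extended to cusps by Pfaff \cite{Pfa} and Vertman
\cite{Ver}. Puchol, Zhang and Zhu \cite{PZZ} stretch the collar and use
scattering theory. Yan \cite{Yan} uses a Witten deformation by a smoothed step
function. In each of these degenerations eigenvalues tend to zero, and their
contribution has to be matched with $\tau(\sH_1)$.

We do not degenerate anything. The proof rests on the following observation,
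which is a two-line computation (Lemma \ref{l:collar}).

\begin{princ}[Finite rank reduction; informal version]\label{p:informal}
After conjugation by a bounded operator $1+E$, where $E^2=0$ and $E$ acts only
in a collar of $Y$, the de Rham differential of $X$ becomes
\[
 \begin{pmatrix} d_{(X^-,Y)}& K\\ 0& d_{X^+}\end{pmatrix}
\]
on the direct sum of the two domains, with $K$ bounded and of finite rank.
\end{princ}

Formula \eqref{eq:intro} then follows in three steps.
\begin{enumerate}
\item If $K$ has finite rank, then a second conjugation replaces it by the
 connecting homomorphism between harmonic forms. After that the gluing
 formula, without error term, holds by inspection.
\item The effect of $1+E$ on the torsion is given by the Ray--Singer variation
 formula. By finite propagation speed the resulting error term depends only on
 the collar.
\item We may therefore take $X$ to be a cylinder with one absolute and one
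 relative end. Then $X$ and both halves are acyclic, and each has
 $\log T=\frac12\chi(Y;F)\log2$. This gives the constant in \eqref{eq:intro}.
\end{enumerate}
Compared with \cite{Les}, we need no small eigenvalue analysis, no heat kernel
for moving boundary conditions, no heat expansion for the deformed operators,
and no Sobolev estimates. Milnor's multiplicativity theorem is not used either.
The companion formulas follow by cutting at neighboring slices, without
shrinking a cylinder to length zero. Beyond basic spectral theory we quote only
Rellich's theorem on isolated eigenvalues and classical facts about the
compact cylinder $[a,b]\times Y$.

Several ingredients have a history. A reflection multiplied by a cut-off
function also generates Lesch's unitary gauge transformation
\cite[Sec.~5]{Les}. We use one triangular half of it and add the term which
makes $K$ of finite rank. Proposition \ref{p:shear} is the variation argument
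of \cite{RS} in an abstract form. Proposition \ref{p:finite} is a relative of
the lemma of Carey, Mathai and Mishchenko on triangular differentials, see
\cite[App.~A]{BFK01}. Unipotent conjugations built from a Green operator are
standard in homological perturbation theory, and Mickler \cite{Mic} has
recently applied fibrewise ones to the torsion of flat superconnections.
Section \ref{s:loc} follows the method of Cheeger, Gromov and Taylor
\cite{CGT}; compare Bunke's work \cite{Bun} on gluing $\eta$--invariants.
Unknown constants are determined on a model space also in \cite{Yan}.
Attaching a cylinder in order to compare the absolute and the relative torsion
is taken from \cite{Les}; see also \cite{Zhu}.

Section \ref{s:ext} contains the functional analysis, including step (1), and
Section \ref{s:loc} the only heat kernel estimate. In Section \ref{s:dR} we
state the geometric assumptions and show that all torsions exist. Steps (2) and
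(3) are carried out in Section \ref{s:collar}. The main theorem is stated and
proved in Section \ref{s:GF}.

\section{Extensions of Hilbert complexes}\label{s:ext}

\subsection{Hilbert complexes and their torsion}
A Hilbert complex $C=(H,d)$ consists of a Hilbert space
$H=H^0\oplus\dots\oplus H^m$ and a closed, densely defined operator $d$ of
degree one with $\ran d\subset\ker d$, see \cite{BL}. The operator $D=d+d^*$
is selfadjoint, and $\Delta=D^2=\bigoplus\Delta_p$. We write $\Str$ for the
alternating sum of the traces over the $H^p$.

We call $C$ \emph{summable} if $(1+\Delta)^{-q}$ is trace class for some
$q\ge1$. Then $H=\ker\Delta\oplus\ran d\oplus\ran d^*$, and the cohomology
$H^*(C)$ gets its scalar product from $\ker\Delta$. Let $P$ be the orthogonal
projection onto $\ker\Delta$. Negative powers of $\Delta$ are set equal to
zero on $\ker\Delta$. The bounded operator $k=d^*\Delta^{-1}$ maps $H$ into
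$\dom d$, and
\begin{equation}\label{eq:homotopy}
 dk+kd=1-P\quad\text{on }\dom d.
\end{equation}
Let $\gl_{p,1}\le\gl_{p,2}\le\dots$ be the non-zero eigenvalues of $d^*d$ on
$H^p$. The non-zero eigenvalues of $\Delta_p$ are the $\gl_{p,j}$ and the
$\gl_{p-1,j}$. For large $\Re s$ put
\begin{equation}\label{eq:Z}
 Z_C(s):=\frac12\sum_p(-1)^p\,p\,\Tr\Delta_p^{-s}
        =-\frac12\sum_{p,j}(-1)^p\gl_{p,j}^{-s}.
\end{equation}
As in \cite{Les}, $C$ has \emph{discrete dimension spectrum} if each
$\Tr e^{-t\Delta_p}$ is finite and has an asymptotic expansion of the form
\begin{equation}\label{eq:expansion}
 \sum_{\Re\alpha\to\infty}\ \sum_{0\le l\le l(\alpha)}
   a_{\alpha l}\,t^\alpha\log^l t,\qquad t\to0+.
\end{equation}
In this case $C$ is summable and $Z_C$ extends meromorphically to $\mathbb C$.
By definition, $\log T(C)$ is the coefficient of $s$ in the Laurent expansion
of $Z_C$ at $0$.

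\subsection{The finite-dimensional case}
For finite-dimensional complexes we write $\tau$ instead of $T$. With
$\Det f=\det(f^*f)^{1/2}$ we have
\[
 \log\tau=\sum_p(-1)^p\log\Det\bigl(d_p|(\ker d_p)^\perp\bigr).
\]
For an isomorphism $f$ of graded spaces put
$[f]:=\sum_p(-1)^p\log\Det f_p$. An isomorphism $f:V\to V'$ of acyclic
complexes is triangular with respect to $\ker d\oplus(\ker d)^\perp$. Taking
determinants in $d'f=fd$ therefore gives $\log\tau(V')=\log\tau(V)-[f]$.

In a long exact sequence
$\sH:\dots\to V_1^p\to V_2^p\to V_3^p\to V_1^{p+1}\to\dots$ we place $V_1^p$
in degree $3p$. If $f_i:V_i\to V_i'$ form an isomorphism of $\sH$ onto
$\sH'$, we thus have
\begin{equation}\label{eq:change}
 \log\tau(\sH')-\log\tau(\sH)=-[f_1]+[f_2]-[f_3].
\end{equation}

\subsection{Extensions and shears}
Let $A=(H_A,d_A)$ and $B=(H_B,d_B)$ be summable. An \emph{extension} of $B$ by
$A$ is a summable Hilbert complex $C=(H_A\oplus H_B,d_C)$ for which inclusion
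and projection form an exact sequence of complexes
\[
 0\longrightarrow\dom d_A\longrightarrow\dom d_C\longrightarrow\dom d_B
  \longrightarrow0.
\]
Let $\sH(C)$ be its long exact cohomology sequence, and put
\begin{equation}\label{eq:Phi}
 \Phi_C(s):=Z_C(s)-Z_A(s)-Z_B(s)-s\log\tau(\sH(C)).
\end{equation}
When the three torsions exist, the coefficient of $s$ in $\Phi_C$ is the error
term of the gluing formula.

The following notion spares us the meromorphic continuation for auxiliary
complexes. A function which is holomorphic for large $\Re s$ is
\emph{negligible} if it extends holomorphically to $\Re s>0$ and equals
$\mathrm{const}+o(s)$ as $s\to0+$ along the real axis. If a negligible
function is meromorphic on $\mathbb C$, then its coefficient of $s$ at $0$
vanishes.

Let $a(t)$ be continuous for $t>0$, bounded by a power of $1/t$ near $0$, and
exponentially convergent to $a(\infty)$ as $t\to\infty$. Put
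\[
 (\sM a)(s):=s\,a(\infty)+\frac{s}{\Gamma(s)}\int_0^\infty
    t^{s-1}\bigl(a(t)-a(\infty)\bigr)\,dt.
\]
This is linear in $a$, and
\begin{equation}\label{eq:negl}
 \lim_{t\to0+}a(t)=0\quad\Longrightarrow\quad\sM a\text{ is negligible}.
\end{equation}
Indeed, the integral then converges for $\Re s>0$ and equals
$-a(\infty)/s+o(1/s)$ as $s\to0+$, while $s/\Gamma(s)=s^2+O(s^3)$.

A \emph{shear} is a bounded operator $E$ of degree zero on $H_A\oplus H_B$
which vanishes on $H_A$ and maps $H_B$ into $H_A$. Since $E^2=0$, the
operators $g_u=1+uE$, $u\in\mathbb R$, form a group. Let $C_u$ be the complex
with differential $d_u=g_ud_Cg_u^{-1}$ on $g_u(\dom d_C)$, with Laplacian
$\Delta_u$ and harmonic projection $P_u$.

\begin{prop}\label{p:shear}
Let $C$ be an extension and $E$ a shear. Then the $C_u$ are extensions, and
$\Tr(1+\Delta_u)^{-q}$ is bounded on $0\le u\le1$ for some $q$. Moreover,
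\begin{equation}\label{eq:shear}
 \Phi_C-\Phi_{C_1}=\sM a,\qquad\text{where}\quad
 a(t)=\int_0^1\Re\Str\bigl(Ee^{-t\Delta_u}\bigr)\,du.
\end{equation}
\end{prop}

We will use Rellich's theorem \cite[II.6, VII.1.3, VII.3]{Kat}: if a bounded
selfadjoint operator depends analytically on a real parameter $u$ and has at
$u=0$ an isolated eigenvalue of finite multiplicity $n$, then for small $u$
its spectrum near that point consists of $n$ eigenvalues. These, and an
orthonormal system of eigenvectors, can be chosen analytic in $u$.

\begin{proof}
Write $d=d_C$. The min--max values $\gl_{p,j}(u)$ of $d_u^*d_u$ on
$(\ker d_u)^\perp$ in degree $p$ are those of the quotient
\[
 \|g_ud\go\|^2\big/\dist(g_u\go,\,g_u\ker d)^2
\]
on the fixed space $\dom d_p/\ker d_p$. As $\|g_u\|\le e^{\|E\||u|}$, we get
\begin{equation}\label{eq:lip}
 |\log\gl_{p,j}(u)-\log\gl_{p,j}(v)|\le4\|E\|\,|u-v|.
\end{equation}
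Also, $g_u:C\to C_u$ is an isomorphism of complexes which induces the identity
on $A$ and on $B$. This proves the first two claims. By the group property it
suffices to compute the $u$--derivatives below at $u=0$.

\emph{The eigenvalues.} Equip $\dom d_p$ with the graph scalar product, and let
$R_u$ and $Q_u$ be the bounded operators which represent the forms
$\|g_u\go\|^2$ and $\|g_u\go\|^2+\|g_ud\go\|^2$. They are polynomials in $u$,
with $Q_0=1$ and $R_0=(1+d^*d)^{-1}$. The equation
$d_u^*d_u\,g_u\go=\mu\,g_u\go$ means
\begin{equation}\label{eq:weak}
 \scalar{g_ud\go}{g_ud\eta}=\mu\scalar{g_u\go}{g_u\eta}
 \quad\text{for all }\eta\in\dom d_p,
\end{equation}
that is, $Q_u\go=(1+\mu)R_u\go$. Apply Rellich's theorem to
$Q_u^{-1/2}R_uQ_u^{-1/2}$. An eigenvalue $\gl>0$ of $d^*d$ then splits into
analytic branches $\mu(u)$, with solutions $\go(u)$ of \eqref{eq:weak} which
are analytic in the graph norm. We may assume that the vectors $e=\go(0)$ form
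an orthonormal basis of $\ker(d^*d-\gl)\subset H^p$. Differentiate
\eqref{eq:weak} at $u=0$ with $\eta=e$. The two terms containing $\go'(0)$
cancel, and we find
\[
 \mu'(0)=2\gl\,\Re\bigl(\scalar{E\tilde e}{\tilde e}-\scalar{Ee}{e}\bigr),
 \qquad\tilde e:=\gl^{-1/2}de\in H^{p+1}.
\]
All the $e$ and $\tilde e$ together form an orthonormal eigenbasis of
$(\ker\Delta)^\perp$. By \eqref{eq:lip} and dominated convergence,
\eqref{eq:Z} may be differentiated eigenspace by eigenspace. For large real
$s$ this gives
\begin{equation}\label{eq:dZ}
 \frac{d}{du}Z_{C_u}(s)=-s\Re\Str(E\Delta_u^{-s})
 =-\frac{s}{\Gamma(s)}\int_0^\infty t^{s-1}
     \Re\Str\bigl(E(e^{-t\Delta_u}-P_u)\bigr)dt.
\end{equation}

\emph{The cohomology.} Let $(\go_i)$ be an orthonormal basis of the harmonic
space of $C$ in degree $p$. The harmonic representative of $g_u\go_i$ is
obtained by subtracting the orthogonal projection of $g_u\go_i$ onto
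$g_u\ran d$. This projection is $O(u)$ because $\go_i\perp\ran d$. So the
harmonic representatives have the Gram matrix
$\scalar{g_u\go_i}{g_u\go_j}+O(u^2)$. With \eqref{eq:change} it follows that
\begin{equation}\label{eq:dtau}
 \frac{d}{du}\log\tau(\sH(C_u))
 =\frac{d}{du}\bigl[g_u:H^*(C)\to H^*(C_u)\bigr]=\Re\Str(EP_u).
\end{equation}

The eigenvectors and harmonic representatives above are continuous in $u$, and
hence so is the integrand in \eqref{eq:shear}. Now integrate \eqref{eq:dZ} and
\eqref{eq:dtau} over $0\le u\le1$. Fubini's theorem applies by
\eqref{eq:lip}, and \eqref{eq:shear} follows.
\end{proof}

\begin{prop}\label{p:finite}
Let $C$ be an extension with $d_C=d+K$ on $\dom d$, where $d=d_A\oplus d_B$
and $K:H_B\to H_A$ is bounded and of finite rank. Then $\Phi_C$ is negligible.
\end{prop}

\begin{proof}
Since $C$ is a complex, $K$ preserves $\dom d$ and $dK=-Kd$ there. Let $P$ and
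$k$ belong to $A\oplus B$, and put $E=kK-PKk$. This is a shear which preserves
$\dom d$. From \eqref{eq:homotopy}, $dP=0$ and $PKd=-PdK=0$ we get
\[
 dE-Ed=(dk+kd)K+PK(dk+kd)=K-PKP.
\]
Hence $C_1$ has the differential $d+K+Ed-dE=d+PKP$. As $E$ has finite rank,
$\Str(Ee^{-t\Delta_u})$ is uniformly bounded and tends to $\Str E=0$ for
$t\to0+$. By Proposition \ref{p:shear} and \eqref{eq:negl},
$\Phi_C-\Phi_{C_1}$ is negligible.

So we may assume $K=PKP$. Then $C$ is the orthogonal sum of the non-harmonic
parts of $A$ and $B$ and the finite-dimensional complex
$V=(H^*(A)\oplus H^*(B),K)$. Thus $Z_C-Z_A-Z_B=Z_V$. The harmonic space of $C$
is the sum of $(\ran K)^\perp\subset H^*(A)$ and $\ker K\subset H^*(B)$.
Therefore the maps of $\sH(C)$ in degrees $3p$ and $3p+1$ are partial
isometries, and the map in degree $3p+2$ is $K:H^p(B)\to H^{p+1}(A)$. It
follows that $\tau(\sH(C))=\tau(V)$. So $\Phi_C(s)=Z_V(s)-sZ_V'(0)$, which is
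negligible because $Z_V$ is entire.
\end{proof}

\section{A heat kernel estimate on non-compact manifolds}\label{s:loc}

\subsection{Standing assumptions}\label{ss:locSA}
Let $M$ and $M'$ be Riemannian manifolds with Hermitian vector bundles.
Suppose that they have in common a closed set $U$ and an adjoining product
band $[0,\eps]\times\Sigma$, where $\Sigma$ is a closed manifold. The set $U$
is attached along $\{0\}\times\Sigma$. The remainder of $M$ or $M'$, if there
is one, is attached only along $\{\eps\}\times\Sigma$. Let $\rho$ be the
coordinate of the band, extended by $0$ to $U$ and by $\eps$ to the remainder.
A smooth real function of $\rho$ which is constant near $\rho=0$ and near
$\rho=\eps$ will be called \emph{radial}.

Let $d$ and $d'$ be the differentials of Hilbert complexes on the bundle valued
$L^2$--forms of $M$ and $M'$. They need not be local operators over $U$. We
assume:
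\begin{enumerate}
\item[(L1)] Every radial $f$ preserves $\dom d$ and $\dom d'$, and both $[d,f]$
 and $[d',f]$ are exterior multiplication by $df$.
\item[(L2)] A form supported in $\{\rho\le r\}$, $r<\eps$, lies in $\dom d$ if
 and only if it lies in $\dom d'$, and then $d$ and $d'$ agree on it.
\end{enumerate}

\subsection{The estimate}
We write $1_U$ for multiplication by the characteristic function of $U$, and
$\|\cdot\|_{\mathrm{tr}}$ for the trace norm.

\begin{lemma}\label{l:loc}
Suppose that $\kappa:=\Tr\bigl(1_U(1+\Delta')^{-q}1_U\bigr)<\infty$ for some
$q\ge1$. Then $1_Ue^{-t\Delta}1_U$ is trace class for $t>0$, and for every $n$
\[
 \bigl\|1_Ue^{-t\Delta}1_U-1_Ue^{-t\Delta'}1_U\bigr\|_{\mathrm{tr}}
 \le c_n\,\kappa\,t^n,\qquad0<t\le1,
\]
where $c_n$ depends only on $n$, $q$ and $\eps$.
\end{lemma}

\begin{proof}
Taking adjoints in (L1) shows that a radial $f$ preserves $\dom D$, and that
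$[D,f]$ is a bundle map of pointwise norm $|df|$. If $v$ is supported in
$\{\rho\le r\}$ and $f$ is radial, equal to $1$ near $\{\rho\le r\}$ and to $0$
near $\rho=\eps$, then $\scalar{v}{d\eta}=\scalar{v}{d(f\eta)}$, and likewise
for $d'$. Hence (L2) passes to the adjoints, and so to $D$ and $D'$.

Let $v\in\dom D$ be supported in $\{\rho\le\eps/4\}$ and put $v_r=e^{irD}v$.
Choose a smooth non-decreasing function $\sigma$ which is $0$ on
$(-\infty,\eps/4]$ and $1$ on $[\eps/3,\infty)$. For $0\le r\le\eps/2$ the
function $f_r=\sigma(\rho-r)$ is radial and $\partial_rf_r=-|df_r|$. Thus
\[
 \frac{d}{dr}\scalar{f_rv_r}{v_r}
 =\bigl\langle(\partial_rf_r-i[D,f_r])v_r,v_r\bigr\rangle\le0.
\]
As $f_0v=0$, the form $v_r$ stays supported in $\{\rho\le5\eps/6\}$. By (L2) it
solves $\partial_rv_r=iD'v_r$, so $v_r=e^{irD'}v$. The same argument applies to
$-D$. Every form supported in $U$ is an $L^2$--limit of such $v$. By Fourier
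inversion,
\begin{equation}\label{eq:fps}
 h(D)1_U=h(D')1_U
\end{equation}
for every continuous integrable $h$ with
$\supp\hat h\subset I:=[-\eps/2,\eps/2]$.

Let $w(\gl)=(1+\gl^2)^{-q}$. Convolve $w$ with a non-zero, non-negative Schwartz
function whose Fourier transform is supported in $I$. The result lies between
two positive multiples of $w$, and \eqref{eq:fps} applies to it. Hence
$\Tr(1_Uw(D)1_U)\le\mathrm{const}\cdot\kappa$, which gives the trace class
property.

Finally, multiply the Fourier transform $\sqrt{\pi/t}\,e^{-r^2/4t}$ of
$e^{-t\gl^2}$ by a bump function supported in $I$ and equal to $1$ near $0$.
This splits $e^{-t\gl^2}=h_t(\gl)+\tilde h_t(\gl)$, where \eqref{eq:fps}
applies to $h_t$ and all Schwartz seminorms of $\tilde h_t$ are $O(t^n)$. The
estimate follows from
\[
 \|1_U\tilde h_t(D)1_U\|_{\mathrm{tr}}
 \le\sup|\tilde h_t/w|\cdot\Tr\bigl(1_Uw(D)1_U\bigr)
\]
and the same inequality for $D'$.
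\end{proof}

\section{The de Rham complexes}\label{s:dR}

\subsection{Standing assumptions}\label{ss:SA}
The setting is that of \cite[Sec.~4.1]{Les}. Let $X$ be a Riemannian manifold,
possibly non-compact and incomplete. Let $F$ be a flat bundle with a Hermitian
metric, which need not be flat. A closed hypersurface $Y$ divides $X$ into
$X^-$ and $X^+$. On a collar $W=(-c,c)\times Y$ the Riemannian metric is
$dx^2+g_Y$, and $F$ with its metric and connection is pulled back by
$\pi:W\to Y$. We extend $x$ by the constant $\pm c$ to $X^\pm\setminus W$.
All forms take values in $F$. We drop $F$ from the notation and write
$\chi=\chi(Y;F)$.

A \emph{cut-off} on $X^\pm$ is a smooth function $0\le\varphi\le1$ of $x$ which
is $0$ near $x=0$ and $1$ near $x=\pm c$. On the interior of $X^\pm$ we are
given an ideal boundary condition, that is, a Hilbert complex with
$d_{\min}\subset d^\pm\subset d_{\max}$. For every cut-off $\varphi$ we assume:
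\begin{enumerate}
\item[(A1)] $\varphi$ preserves $\dom d^\pm$.
\item[(A2)] Each $\varphi e^{-t\Delta_p^\pm}$ is trace class, and its trace has
 an expansion \eqref{eq:expansion}.
\end{enumerate}
(A2) is the assumption of discrete dimension spectrum outside the collar.
(A1) says that the conditions at the singular ends do not interact with those at
$Y$. In \cite[Sec.~3.3, 3.4]{Les} this is required of the domain of the
Laplacian. That requirement implies (A1), because $\dom\Delta^\pm$ is a core
for $d^\pm$ and $d\varphi$ is bounded.

\subsection{Pieces and the existence of their torsion}
A \emph{piece} is a set $M=\{a\le x\le b\}$ with $-c\le a<b\le c$. It has a
boundary slice $\{x=a\}$ if $a>-c$, and $\{x=b\}$ if $b<c$. Each boundary slice
is marked as absolute or relative. The complex of $M$ is the exterior derivative
on those $L^2$--forms $\go$ for which:
\begin{enumerate}
\item[(i)] $d\go\in L^2$ in the interior of $M$;
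\item[(ii)] this remains true after extending $\go$ by zero across the relative
 slices;
\item[(iii)] if $M$ contains $\{x=\pm c\}$, then $\varphi_\pm\go\in\dom d^\pm$
 for a cut-off $\varphi_\pm$ supported in the interior of $M$.
\end{enumerate}
Compactly supported elements of $\dom d_{\max}$ lie in $\dom d_{\min}$. Hence
(iii) does not depend on $\varphi_\pm$, and we obtain a Hilbert complex.
Translating in $x$ and mollifying gives two standard facts near a slice. Forms
which are smooth up to the slice are dense in $\dom d_{\max}$ for the graph
norm, and (ii) describes $\dom d_{\min}$. So these are the absolute and relative
complexes of \cite[Sec.~3.4]{Les}. We write $X^\pm$ for the halves with the
absolute condition, and $(X^\pm,Y)$ for the halves with the relative one.

\begin{prop}\label{p:exist}
The complex of every piece has discrete dimension spectrum.
\end{prop}

\begin{proof}
Write $1=\varphi_-+\varphi_0+\varphi_+$ on $M$, with $\varphi_\pm$ as in (iii),
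or zero if that end is absent. Then
\[
 \Tr e^{-t\Delta_p}
 =\sum_j\Tr\bigl(\varphi_j^{1/2}e^{-t\Delta_p}\varphi_j^{1/2}\bigr)
 \in[0,\infty].
\]
For $\varphi_+$ apply Lemma \ref{l:loc} with $d'=d^+$ and
$U=\{x\ge x_0\}\supset\supp\varphi_+$, where $x_0>\max(a,0)$. Conditions (L1)
and (L2) follow from (A1). By (A2) for a cut-off which is $1$ on $U$, the
decreasing function $\Tr(1_Ue^{-t\Delta^+}1_U)$ is $O(t^{1-q})$ as $t\to0+$, for
some $q\ge1$. Integration against $t^{q-1}e^{-t}$ shows that $\kappa<\infty$.
So the summand for $\varphi_+$ is finite and has the expansion given by (A2).
The same holds for $\varphi_-$.

For $\varphi_0$ take $U=M\cap\{|x|\le c'\}$ with $c'<c$ close to $c$, and
compare with the compact cylinder $M\cap\{|x|\le c'+\eps\}$, whose new slices
are marked as absolute. On a compact manifold with absolute or relative
boundary conditions, summability and the expansion of
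$\Tr(\varphi_0e^{-t\Delta_p})$ are classical \cite{Gil}.
\end{proof}

\subsection{Cylinders}
The complex of a compact cylinder $J\times Y$ is the tensor product of the
complexes of the interval $J$ and of $Y$. Degrees and Laplacians add, and
$\Str e^{-t\Delta}$ is the Euler characteristic. This gives the product
formula $Z_{J\times Y}=\chi(J)Z_Y+\chi\,Z_J$ of \cite{RS}, where $\chi(J)$
refers to the boundary conditions on $J$.

Let $J$ have length $\ell$, and let $\zeta_R$ be the Riemann zeta function. With
two absolute ends, $\chi(J)=1$ and
$Z_J(s)=-\frac12(\ell/\pi)^{2s}\zeta_R(2s)$. With one absolute and one relative
end, $J$ and $J\times Y$ are acyclic and
$Z_J(s)=-\frac12(\ell/\pi)^{2s}(2^{2s}-1)\zeta_R(2s)$. From
$\zeta_R(0)=-\frac12$ and $\zeta_R'(0)=-\frac12\log2\pi$ we get
\begin{align}
 \log T(J\times Y)&=\log T(Y)+\tfrac12\chi\log(2\ell)
    &&\text{(absolute, absolute)},\label{eq:aa}\\
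 \log T(J\times Y)&=\tfrac12\chi\log2
    &&\text{(absolute, relative)}.\label{eq:ar}
\end{align}
In the first case the harmonic forms are the $\pi^*\eta$ with $\eta$ harmonic on
$Y$. So pull-back to a slice is an isomorphism
$i^*:H^*(J\times Y)\to H^*(Y)$ which multiplies norms by $\ell^{-1/2}$, and
\begin{equation}\label{eq:istar}
 [i^*]=-\tfrac12\chi\log\ell.
\end{equation}

\subsection{The exact sequences}\label{ss:seq}
The gluing formulas involve three long exact sequences:
\begin{align*}
 \sH_1:&\quad\dots\to H^p(X^-,Y)\to H^p(X)\to H^p(X^+)\to\dots,\\
 \sH_2:&\quad\dots\to H^p(X^-,Y)\to H^p(X^-)
      \xrightarrow{\,i^*\,}H^p(Y)\to\dots,\\
 \sH_3:&\quad\dots\to H^p(X^-,Y)\oplus H^p(X^+,Y)\to H^p(X)
      \xrightarrow{\sqrt2\,i^*}H^p(Y)\to\dots
\end{align*}
The factor $\sqrt2$ is the normalization of \cite[Sec.~4.2]{Les}. The map $i^*$
is the pull-back of a smooth representative to $Y$. Equivalently, one restricts
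the class to any cylinder $J\times Y$ in the collar and applies the isomorphism
above. The connecting map of $\sH_2$ sends the class of $\eta$ to that of
$d\psi\wedge\pi^*\eta$, where $\psi\in C_c^\infty(-c,c)$ equals $1$ near $0$.
For $\sH_3$ the same formula is divided by $\sqrt2$. Exactness of the three
sequences will come out of the proofs below.

\section{Shearing the de Rham complex in the collar}\label{s:collar}

Let $M$ be a piece, with complex $C$. Let $\Sigma$ consist of one or two slices
in the interior of $M$. It divides $M$ into parts $M^-$ and $M^+$ which lie on
opposite sides of each slice. Let $A$ be the complex of $M^-$ with the relative
condition on $\Sigma$, and $B$ that of $M^+$ with the absolute condition on
$\Sigma$. The markings of $\partial M$ are kept. By (ii), $\dom d_A$ consists
of the elements of $\dom d_C$ which vanish on $M^+$.

Choose a product neighborhood $[-2\eps,2\eps]\times\Sigma$ in the interior of
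$M\cap W$, with its positive half in $M^+$. Let $S$ be its reflection at
$\Sigma$. Let $P_N$ and $k_N$ be the operators in \eqref{eq:homotopy} for the
cylinder $N=[0,\eps]\times\Sigma$ with absolute conditions at both ends. Fix
$\phi\in C^\infty[0,\eps]$ which is $1$ near $0$ and $0$ near $\eps$. For
$\go\in H_B$ put
\begin{equation}\label{eq:LK}
 L\go:=S^*\bigl(\phi\,\go+d\phi\wedge k_N\go\bigr),\qquad
 K\go:=S^*\bigl(d\phi\wedge P_N\go\bigr).
\end{equation}
Here $\go$ is first restricted to $N$, and the results are extended by zero. On
$H_A$ we set $L=K=0$. Then $L$ is a shear, and $K$ is bounded and of finite rank.

\begin{lemma}\label{l:collar}
The operator $1+L$ maps $\dom d_A\oplus\dom d_B$ onto $\dom d_C$, and
\[
 (1-L)\,d_C\,(1+L)=d_A\oplus d_B+K.
\]
In particular $C$ is an extension of $B$ by $A$.
\end{lemma}

\begin{proof}
Let $\go\in\dom d_B$. On $N$ we have by \eqref{eq:homotopy}
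\begin{align*}
 d(\phi\,\go+d\phi\wedge k_N\go)&=\phi\,d\go+d\phi\wedge(\go-dk_N\go)\\
  &=\phi\,d\go+d\phi\wedge k_Nd\go+d\phi\wedge P_N\go.
\end{align*}
So $dL\go=Ld\go+K\go$ in the interior of $M^-$. Near $\Sigma$ the form
$\go+L\go$ is the even extension $\go+S^*\go$, and its distributional derivative
has no term supported on $\Sigma$. For smooth $\go$ this follows from Stokes'
Theorem, since both halves have the same pull-back to $\Sigma$. In general it
follows by density in the graph norm. Hence $(1+L)\go\in\dom d_C$ and, as
$LK=0$,
\[
 d_C(1+L)\go=(1+L)(d_B+K)\go.
\]
On $\dom d_A$ the claimed identity is trivial. Finally, any $\eta\in\dom d_C$
differs from $(1+L)(\eta|M^+)$ by an element of $\dom d_C$ which vanishes on
$M^+$, that is, by an element of $\dom d_A$.
\end{proof}

\begin{theorem}\label{t:cut}
In this situation
\[
 \log T(C)=\log T(A)+\log T(B)+\log\tau(\sH(C))-\tfrac12\chi(\Sigma;F)\log2.
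\]
\end{theorem}

\begin{proof}
Let $C'$ be the complex of $M'=[-2\eps,2\eps]\times\Sigma$, with the absolute
condition at $-2\eps$ and the relative condition at $2\eps$. Cutting $M'$ along
$\Sigma$ makes $C'$ an extension of $B'$ by $A'$. The operator $E=-L$ is a shear
for both $C$ and $C'$. Let $a$ and $a'$ be the corresponding functions in
\eqref{eq:shear}. Then
\begin{equation}\label{eq:compare}
 \Phi_C-\Phi_{C'}=\Phi_{C_1}-\Phi_{C_1'}+\sM(a-a').
\end{equation}
By Lemma \ref{l:collar} and Proposition \ref{p:finite}, $\Phi_{C_1}$ and
$\Phi_{C_1'}$ are negligible.

Put $U=[-\eps,\eps]\times\Sigma$, and take the rest of $M'$ as the band of
Subsection \ref{ss:locSA}. We have $E=1_UE1_U$. So $g_u$ commutes with every
radial function $f$, it leaves the operator $df\wedge$ unchanged under
conjugation, and it does not alter a form outside $U$. Therefore $d_u$ and
$d_u'$ inherit (L1) and (L2) from $d_C$ and $d_{C'}$. By Proposition
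\ref{p:shear} the constant $\kappa$ of Lemma \ref{l:loc} is bounded for
$0\le u\le1$. Hence
\[
 |a(t)-a'(t)|\le\|E\|\sup_{0\le u\le1}
  \bigl\|1_Ue^{-t\Delta_u}1_U-1_Ue^{-t\Delta_u'}1_U\bigr\|_{\mathrm{tr}}
  =O(t),\qquad t\to0+.
\]
By \eqref{eq:negl} the last term of \eqref{eq:compare} is negligible as well.

The functions $\Phi_C$ and $\Phi_{C'}$ are meromorphic by Proposition
\ref{p:exist}, so they have the same coefficient of $s$ at $0$. Each of $A'$,
$B'$, $C'$ belongs to a cylinder over $\Sigma$ with one absolute and one
relative end. They are acyclic, and by \eqref{eq:ar} this coefficient is
$(1-1-1)\cdot\frac12\chi(\Sigma;F)\log2$.
\end{proof}

\section{The gluing formula}\label{s:GF}

\begin{theorem}[{Lesch \cite[Thm.~6.1]{Les}}]\label{t:main}
Under the Standing Assumptions \ref{ss:SA} all of the following torsions exist,
and
\begin{align}
 \log T(X)&=\log T(X^-,Y)+\log T(X^+)+\log\tau(\sH_1)
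      -\tfrac12\chi\log2,\label{eq:G1}\\
 \log T(X^-)&=\log T(X^-,Y)+\log T(Y)+\log\tau(\sH_2),\label{eq:G2}\\
 \log T(X)&=\log T(X^-,Y)+\log T(X^+,Y)+\log T(Y)
      +\log\tau(\sH_3).\label{eq:G3}
\end{align}
\end{theorem}

\begin{remark}
In the arXiv version of \cite{Les} the summand $\log T(Y)$ is missing from the
statement of \eqref{eq:G3}, although it is present in the last line of the proof
given there. It is needed. If $X$ is a cylinder with absolute ends and $F|Y$ is
acyclic, then $\log T(X)=\log T(Y)$ by \eqref{eq:aa}, while all other terms of
\eqref{eq:G3} vanish.
\end{remark}

\subsection{Proof of Theorem \ref{t:main}}
Existence is Proposition \ref{p:exist}. Fix $0<\eps<c$, and take the function
$\psi$ of Subsection \ref{ss:seq} equal to $1$ near $[-\eps,\eps]$.

\subsubsection{Proof of \eqref{eq:G1}}
This is Theorem \ref{t:cut} for $M=X$ and $\Sigma=Y$.\hfill\qed

\subsubsection{Proof of \eqref{eq:G2}}
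For $a\in\{-\eps,0\}$ let $A_a$ be the relative complex of $\{x\le a\}$. For
$b\in\{0,\eps\}$ let $B_b$ be the absolute complex of $\{x\le b\}$. Form the
sequence
\[
 \sH_{a,b}:\quad\dots\to H^p(A_a)\to H^p(B_b)\xrightarrow{\,i^*\,}H^p(Y)\to\dots
\]
in the same way as $\sH_2=\sH_{0,0}$, and put
\[
 \delta(a,b):=\log T(B_b)-\log T(A_a)-\log T(Y)-\log\tau(\sH_{a,b}).
\]
We have to show that $\delta(0,0)=0$.

Let first $\ell=b-a>0$, and cut $\{x\le b\}$ at $x=a$. The resulting cohomology
sequence becomes $\sH_{a,b}$ when $H^*([a,b]\times Y)$ is replaced by $H^*(Y)$
via $i^*$. Theorem \ref{t:cut}, together with \eqref{eq:aa}, \eqref{eq:istar}
and \eqref{eq:change}, gives
\begin{equation}\label{eq:deltaab}
 \delta(a,b)=\tfrac12\chi\log(2\ell)-\tfrac12\chi\log\ell-\tfrac12\chi\log2=0,
 \qquad a<b.
\end{equation}

Next, extension by zero induces an isomorphism
$e_-:H^*(A_{-\eps})\to H^*(A_0)$. Indeed, by Lemma \ref{l:collar} the quotient
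complex is that of $[-\eps,0]\times Y$ with one absolute and one relative end,
and this is acyclic. For both values of $b$ the triple $(e_-,1,1)$ is an
isomorphism of $\sH_{-\eps,b}$ onto $\sH_{0,b}$. So by \eqref{eq:change}
\[
 \delta(-\eps,b)-\delta(0,b)=\log T(A_0)-\log T(A_{-\eps})-[e_-].
\]
The right hand side does not depend on $b$. For $b=\eps$ the left hand side
vanishes by \eqref{eq:deltaab}, and therefore
\begin{equation}\label{eq:slide}
 \log T(A_{-\eps})=\log T(X^-,Y)-[e_-].
\end{equation}
Taking $b=0$ now gives $\delta(0,0)=\delta(-\eps,0)=0$.\hfill\qed

\subsubsection{Proof of \eqref{eq:G3}}
Cut $M=X$ along $\Sigma=\{|x|=\eps\}$, with $M^-=\{|x|\ge\eps\}$ and
$M^+=[-\eps,\eps]\times Y$. Then $\chi(\Sigma;F)=2\chi$. Formula
\eqref{eq:slide} has a mirror image on $X^+$, with an isomorphism $e_+$. Hence
Theorem \ref{t:cut} and \eqref{eq:aa} give
\begin{multline*}
 \log T(X)=\log T(X^-,Y)+\log T(X^+,Y)-[e_-]-[e_+]\\
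  +\log T(Y)+\tfrac12\chi\log(4\eps)+\log\tau(\sH(C))-\chi\log2.
\end{multline*}
The triple $(e_-\oplus e_+,\,1,\,\sqrt2\,i^*)$ is an isomorphism of $\sH(C)$
onto $\sH_3$, and $\sqrt2\,i^*$ multiplies norms by $\eps^{-1/2}$. So by
\eqref{eq:change}
\[
 \log\tau(\sH_3)=\log\tau(\sH(C))-[e_-]-[e_+]+\tfrac12\chi\log\eps.
\]
Since $\frac12\log(4\eps)-\log2=\frac12\log\eps$, the two displays combine to
\eqref{eq:G3}.\hfill\qed

\begin{thebibliography}{BrMa13}

\bibitem[BFK99]{BFK99}
\textsc{D.~Burghelea}, \textsc{L.~Friedlander}, and \textsc{T.~Kappeler},
\emph{Torsions for manifolds with boundary and glueing formulas},
Math. Nachr. \textbf{208} (1999), 31--91.

\bibitem[BFK01]{BFK01}
\textsc{D.~Burghelea}, \textsc{L.~Friedlander}, and \textsc{T.~Kappeler},
\emph{Relative torsion}, Commun. Contemp. Math. \textbf{3} (2001), 15--85.
\texttt{arXiv:math/9909186}

\bibitem[BrLe92]{BL}
\textsc{J.~Br\"uning} and \textsc{M.~Lesch}, \emph{Hilbert complexes},
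J. Funct. Anal. \textbf{108} (1992), 88--132.

\bibitem[BrMa13]{BM}
\textsc{J.~Br\"uning} and \textsc{X.~Ma},
\emph{On the gluing formula for the analytic torsion},
Math. Z. \textbf{273} (2013), 1085--1117.

\bibitem[Bun95]{Bun}
\textsc{U.~Bunke}, \emph{On the gluing problem for the $\eta$-invariant},
J. Differential Geom. \textbf{41} (1995), 397--448.

\bibitem[CGT82]{CGT}
\textsc{J.~Cheeger}, \textsc{M.~Gromov}, and \textsc{M.~Taylor},
\emph{Finite propagation speed, kernel estimates for functions of the Laplace
operator, and the geometry of complete Riemannian manifolds},
J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem[Che79]{Che}
\textsc{J.~Cheeger}, \emph{Analytic torsion and the heat equation},
Ann. of Math. (2) \textbf{109} (1979), 259--322.

\bibitem[Gil95]{Gil}
\textsc{P.~B. Gilkey}, \emph{Invariance theory, the heat equation, and the
Atiyah--Singer index theorem}, second ed., CRC Press, Boca Raton, 1995.

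\bibitem[Kat76]{Kat}
\textsc{T.~Kato}, \emph{Perturbation theory for linear operators}, second ed.,
Springer-Verlag, Berlin, 1976.

\bibitem[Les13]{Les}
\textsc{M.~Lesch},
\emph{A gluing formula for the analytic torsion on singular spaces},
Anal. PDE \textbf{6} (2013), 221--256. \texttt{arXiv:1203.2793}

\bibitem[L\"uc93]{Luc}
\textsc{W.~L\"uck}, \emph{Analytic and topological torsion for manifolds with
boundary and symmetry}, J. Differential Geom. \textbf{37} (1993), 263--322.

\bibitem[Mic26]{Mic}
\textsc{R.~Mickler},
\emph{A Cheeger--M\"uller theorem for flat superconnections},
\texttt{arXiv:2611.11773}.

\bibitem[M\"ul78]{Mul}
\textsc{W.~M\"uller},
\emph{Analytic torsion and $R$-torsion of Riemannian manifolds},
Adv. in Math. \textbf{28} (1978), 233--305.

\bibitem[Pfa13]{Pfa}
\textsc{J.~Pfaff}, \emph{A gluing formula for the analytic torsion on
hyperbolic manifolds with cusps}, \texttt{arXiv:1312.6384}.

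\bibitem[PZZ21]{PZZ}
\textsc{M.~Puchol}, \textsc{Y.~Zhang}, and \textsc{J.~Zhu},
\emph{Scattering matrices and analytic torsions},
Anal. PDE \textbf{14} (2021), 77--134. \texttt{arXiv:1605.01430}

\bibitem[RaSi71]{RS}
\textsc{D.~B. Ray} and \textsc{I.~M. Singer},
\emph{$R$-torsion and the Laplacian on Riemannian manifolds},
Adv. in Math. \textbf{7} (1971), 145--210.

\bibitem[Ver14]{Ver}
\textsc{B.~Vertman}, \emph{Cheeger--M\"uller theorem on manifolds with cusps},
\texttt{arXiv:1411.0615}.

\bibitem[Vis95]{Vis}
\textsc{S.~M. Vishik}, \emph{Generalized Ray--Singer conjecture. I. A manifold
with a smooth boundary}, Comm. Math. Phys. \textbf{167} (1995), 1--102.

\bibitem[Yan23]{Yan}
\textsc{J.~Yan}, \emph{Witten deformation for non-Morse functions and the
gluing formula for analytic torsions}, \texttt{arXiv:2301.01990}.

\bibitem[Zhu22]{Zhu}
\textsc{J.~Zhu}, \emph{A comparison of the absolute and relative real analytic
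torsion forms}, \texttt{arXiv:2203.06572}.

\end{thebibliography}
\end{document}
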